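# The sharp height of 3-wise independent random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narayanan constructed a 3-wise independent ±1 walk whose maximum distance from the origin is $\Omega(\sqrt n\log n)$ with constant probability. We show that the extremal height is $\frac1{2\pi}\sqrt n\ln n+O(\sqrt n)$. A 3-wise independent walk can reach this height on every sample path, and no pairwise independent walk with centered steps of variance at most one exceeds it in $L^2$. We also find the extremal tail and the sharp lower envelope for a single infinite walk. Finally, we answer Narayanan's question about the AMS sketch: 7-wise independent entries do not give weak tracking with $O(\varepsilon^{-2})$ rows.

## 1. Results

A *sign* is a uniform random element of $\{-1,1\}$. For steps $X_1,X_2,\dots$ put

$$S_t=X_1+\dots+X_t,\qquad M_n=\max_{t\le n}|S_t|,\qquad \phi(n)=\frac1{2\pi}\sqrt n\,\ln n .$$

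We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_p$ for the $L^p$ norm. The letter $C$ denotes absolute constants.

### Previous results

Narayanan [N, Theorem 1] constructed 3-wise independent signs with $M_n\ge c\sqrt n\ln n$ with probability at least $c'$, for unspecified constants $c,c'>0$. He also showed that $\|M_n\|_2=O(\sqrt n\ln n)$ for pairwise independent signs. For 4-wise independent signs, $\mathbb EM_n=O(\sqrt n)$ [BCI+].

The logarithm is that of the Rademacher–Menshov inequality for orthogonal variables. Menshov [Me] showed that it is necessary there, and Kashin [K] did so for ±1-valued systems. For general orthogonal variables the best leading constant is $1/\pi$. The upper bound follows from a factorization going back to Bennett [B], and a matching example is in [CLS].

Thus, to my knowledge, the best previous bounds on the extremal value of $\mathbb EM_n$ were an unspecified multiple of $\phi(n)$ from below and $(2+o(1))\phi(n)$ from above.

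### New results

**Theorem 1.** Let $n\ge1$.

**(a)** There are 3-wise independent signs for which **every** sample path satisfies
$$M_n\ge \frac1{2\pi}\sqrt n\ln n-C\sqrt n .$$

**(b)** All pairwise independent centered variables with $\mathbb EX_i^2\le1$ satisfy
$$\|M_n\|_2\le \frac1{2\pi}\sqrt n\ln n+5\sqrt n .$$

**(c)** Let $r\in\{2,3\}$ and $1/n\le\delta\le1$. The largest $\lambda$ for which some $r$-wise independent signs satisfy $\mathbb P(M_n\ge\lambda)\ge\delta$ is
$$\sqrt{n/\delta}\,\Big(\frac1{2\pi}\ln(n\delta)+O(1)\Big),$$
uniformly in $n$ and $\delta$.

This gives the sharp constant in [N, Theorems 1 and 2] and in the whole logarithmic case of [N, Theorem 6]. It also shows that pairwise independence exactly halves the Rademacher–Menshov constant, even for unbounded steps. We do not determine the coefficient of $\sqrt n$.

The upper bound extends to streams. A *monotone path* is a continuous piecewise linear map $t\mapsto z(t)\in\mathbb R^n$ on a compact interval that starts at $0$ and has nondecreasing coordinates. Its endpoint is denoted by $z$. The frequency vectors of an insertion-only stream, linearly interpolated, form a monotone path. The stream $1,2,\dots,n$ gives the ordinary walk.

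**Theorem 2.** Let $X_1,\dots,X_n$ be pairwise independent, centered and square integrable. For a monotone path, put $\sigma^2=\sum z_i^2\,\mathbb EX_i^2$ and $A=\sum z_i\,\mathbb E|X_i|$. If $\sigma>0$, then
$$\Big\|\sup_t|\langle X,z(t)\rangle|\Big\|_2\le\sigma\Big(\frac1\pi\ln\lceil A/\sigma\rceil+4\Big).$$

By Cauchy–Schwarz, $A/\sigma\le\sqrt n$. So Theorem 2 removes the dependence on the stream length from [N, Theorem 4].

The walk in Theorem 1(a) depends on $n$. A single walk that is high at all large times loses exactly a factor $\sqrt e$.

**Theorem 3.** There is an infinite sequence of 3-wise independent signs with
$$\liminf_{n\to\infty}\frac{M_n}{\sqrt n\ln n}=\frac1{2\pi\sqrt e}\quad\text{almost surely.}$$
This is optimal: every pairwise independent centered sequence with $\mathbb EX_i^2\le1$ satisfies $\mathbb E\big(\liminf M_n/\phi(n)\big)^2\le 1/e$.

Finally, let $\Sigma$ be a $k\times n$ matrix of signs. The tracking error of the AMS sketch along a monotone path with $z\neq0$ is
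$$\Delta=\frac1{|z|^2}\sup_t\Big|\frac1k|\Sigma z(t)|^2-|z(t)|^2\Big| .$$
For 8-wise independent entries, $\mathbb E\Delta=O(k^{-1/2})$ [BCI+, Lemma 9]. This is called weak tracking. Narayanan [N, §1.3] left open whether it holds under 4-wise to 7-wise independence.

**Theorem 4.** Let $k$ be sufficiently large.

**(a)** There are an $n$ and a matrix $\Sigma$ with 7-wise independent entries such that, on the stream $1,\dots,n$,
$$\mathbb P\Big(\Delta\ge\sqrt{2/k}\,\big(\tfrac1\pi\ln k-C\big)\Big)\ge1-2k^{-1/2}.$$
This holds even when the supremum is restricted to integer times.

**(b)** If the entries are 4-wise independent, then $\|\Delta\|_2\le\sqrt{2/k}\,\big(\frac1\pi\ln k+C\sqrt{\ln k}\big)$ on every monotone path.

**(c)** If the rows are i.i.d. and each row is 4-wise independent, then $\mathbb E\Delta\le Ck^{-1/2}$ on every monotone path.

So if the entries are only assumed $r$-wise independent, with $4\le r\le7$, the number of rows needed to guarantee $\mathbb E\Delta\le\varepsilon$ is $(8/\pi^2+o(1))\,\varepsilon^{-2}\ln^2(1/\varepsilon)$.

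We call a random vector, or its law, *even* if it has the same law as its negative. We use the standard fact that ±1-valued variables are $r$-wise independent signs exactly when every product of between $1$ and $r$ distinct ones has mean zero.

## 2. Upper bounds

Let $b_j=4^{-j}\binom{2j}j$ and $\gamma_m=\sum_{j=0}^{m-1}b_j^2$. Since $b_j^2\le1/(\pi j)$ for $j\ge1$,
$$\gamma_m\le\tfrac1\pi\ln m+2 .$$
The next lemma is the known square-root factorization argument [B, FHU].

**Lemma 5.** Let $X_1,\dots,X_n$ be orthogonal in $L^2$, and let $v_1,\dots,v_m\in[0,\infty)^n$ have sum $z$. Then
$$\Big\|\max_{j\le m}|\langle X,v_1+\dots+v_j\rangle|\Big\|_2\le\gamma_m\Big(\sum_i z_i^2\,\mathbb EX_i^2\Big)^{1/2}.$$

*Proof.* Let $B$ be the lower triangular $m\times m$ matrix with $B_{jl}=b_{j-l}$ for $j\ge l$. Its rows and columns have squared norm at most $\gamma_m$. Since $\sum b_jx^j=(1-x)^{-1/2}$, we have $(B^2y)_j=y_1+\dots+y_j$. Hence
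$$\max_j|y_1+\dots+y_j|^2\le\gamma_m|By|^2 .$$

Apply this to $y=\sum_iX_iw_i$, where $w_i=(v_{1i},\dots,v_{mi})$. The triangle inequality gives $|Bw_i|\le\sqrt{\gamma_m}\,z_i$. By orthogonality, $\mathbb E|By|^2\le\gamma_m\sum_i z_i^2\,\mathbb EX_i^2$. ∎

To gain the factor two, we use that the variables $|X_i|$ are also uncorrelated. This device is in the spirit of Etemadi's proof of the strong law [E].

**Proof of Theorem 2.** Fix $m\ge1$. Cut the path at times $t_0<\dots<t_m$ so that each increment $v_j=z(t_j)-z(t_{j-1})$ satisfies $\sum_iv_{ji}\,\mathbb E|X_i|=A/m$.

On the $j$th piece, $\langle X,z(t)\rangle$ moves by at most $D_j=\sum_iv_{ji}|X_i|$. We have $\mathbb ED_j=A/m$, and pairwise independence gives
$$\sum_j\operatorname{Var}D_j\le\sum_i\sum_jv_{ji}^2\,\mathbb EX_i^2\le\sigma^2 .$$
Put
$$H=\max_j|\langle X,z(t_j)\rangle|+\Big(\sum_j(D_j-\mathbb ED_j)^2\Big)^{1/2}.$$
Using Lemma 5, we obtain
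$$\sup_t|\langle X,z(t)\rangle|\le \frac Am+H,\qquad \|H\|_2\le(\gamma_m+1)\sigma. \tag{1}$$
Now take $m=\lceil A/\sigma\rceil$. ∎

Theorem 1(b) follows because $\sigma\le\sqrt n$ and $\lceil A/\sigma\rceil\le2\sqrt n$.

For the upper bound in Theorem 1(c), use (1) with $A=n$, $\sigma=\sqrt n$ and $m=\lceil\sqrt{n\delta}\rceil$. If $\mathbb P(M_n\ge\lambda)\ge\delta$, Chebyshev's inequality gives
$$\lambda\le \frac nm+(\gamma_m+1)\sqrt{n/\delta}\le\sqrt{n/\delta}\,\Big(\frac1{2\pi}\ln(n\delta)+5\Big).$$

## 3. The extremal walk

As in [Me] and [N], the drift will be inversely proportional to the distance from a random peak. Narayanan cancels the resulting correlations by mixing in other distributions, which loses both probability and a constant factor. We instead start with exactly uncorrelated block sums and round them without creating correlations. The cosecant kernel below also occurs in the study of triangular truncation [Ma].

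**Lemma 6.** For every $m\ge2$ there is an even, finitely supported random vector $W\in\mathbb R^m$ with $\mathbb EWW^T=I$ such that, always,
$$|W|\le5\sqrt m,\qquad \max_j|W_1+\dots+W_j|\ge\sqrt m\,\big(\tfrac1\pi\ln m-C\big).$$

*Proof.* Define
$$u_d=\frac1{m\sin\big(\pi(d+\frac12)/m\big)}\quad(d\in\mathbb Z),\qquad U=(u_{j-l})_{1\le j,l\le m}.$$
With $\theta_a=(2a-1)\pi/m$, summing a geometric series gives
$$u_d=\frac1{im}\sum_{a=1}^me^{i\theta_a(d+1/2)}.$$
Thus $U=\sum_a(-ie^{i\theta_a/2})f_af_a^*$, where the vectors $f_a=m^{-1/2}(e^{ij\theta_a})_{j\le m}$ are orthonormal. So $U$ is unitary and real, and its rows $U_1,\dots,U_m$ are an orthonormal basis of $\mathbb R^m$.

Since $\sin x\le x$,
$$\sum_{l\le j}U_{jl}=\sum_{d=0}^{j-1}u_d\ge\frac1\pi\ln j. \tag{2}$$
Also $u_{d+m}=-u_d$, $u_{m-1-d}=u_d$, and $0<u_d\le1/(2d+1)$ for $0\le d\le(m-1)/2$. Therefore
$$\sum_l|U_{jl}|\le2(1+\ln m). \tag{3}$$

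We now weight the rows so that the lower bounds (2) become equal. Put
$$J=\lfloor m^{1/4}\rfloor,\qquad h^2=\sum_{J<j\le m}\ln^2j,\qquad p_j=\frac{\ln^2j}{h^2}\quad(J<j\le m).$$
Choose $\tau$ with law $(p_j)$, and independently choose independent signs $\epsilon_0,\dots,\epsilon_J$. Set
$$W=\epsilon_0\,p_\tau^{-1/2}U_\tau+\sum_{j=1}^J\epsilon_jU_j .$$
Then $W$ is even and $\mathbb EWW^T=\sum_{j=1}^mU_jU_j^T=I$.

Since $h\le\sqrt m\ln m$ and $\ln\tau\ge\frac14\ln m$, we have $|W|\le4\sqrt m+\sqrt J\le5\sqrt m$. By (2) and (3),
$$|W_1+\dots+W_\tau|\ge h/\pi-2J(1+\ln m).$$
The last term is $O(\sqrt m)$. Finally, Cauchy–Schwarz gives
$$h\ge m^{-1/2}\ln(m!/J!)\ge\sqrt m(\ln m-2).\qquad∎$$

Write $\Lambda_L=\{-L,-L+2,\dots,L\}$ for the set of possible sums of $L$ signs.

**Lemma 7.** Let $L\ge2$ be an integer. Suppose $V\in\mathbb R^m$ satisfies $\mathbb EVV^T=(L-1)I$ and $\max_j|V_j|\le L-2$ always. Then one can couple $V$ with 3-wise independent signs $X_1,\dots,X_{mL}$ such that, always,
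$$M_{mL}\ge\max_j|V_1+\dots+V_j|-4m .$$
Conditionally on $V$, the vector $X$ is even.

*Proof.* Given $V$, round its coordinates independently and without bias to neighbouring points $R_j\in\Lambda_L$. Then
$$|R_j|\le L-2,\qquad |R_j-V_j|\le2,\qquad \rho_j:=\mathbb E(R_j-V_j)^2\le1 .$$
Independently of everything else, let $\eta_j$ equal $2$ and $-2$ with probability $(1-\rho_j)/8$ each, and $0$ otherwise. Put $Y_j=R_j+\eta_j$. Then $Y_j\in\Lambda_L$ and $|Y_j-V_j|\le4$.

Given $V$, the errors $Y_j-V_j$ are independent and centered. Each has unconditional second moment exactly $1$. Hence $\mathbb EYY^T=LI$.

Split the $mL$ positions into $m$ consecutive blocks of length $L$. Given $Y$, fill the blocks independently, choosing block $j$ uniformly among the ±1 vectors with sum $Y_j$. For positions $a\ne b$,
$$\mathbb E[X_aX_b\mid Y]=\begin{cases}Y_jY_l/L^2&\text{if they lie in different blocks } j,l,\\[2pt] (Y_j^2-L)/(L(L-1))&\text{if both lie in block } j.\end{cases}$$
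Both expressions have mean zero.

Finally, multiply all the $X_a$ by one independent sign. This preserves pair products and $M_{mL}$, and gives all odd products mean zero. ∎

**Proposition 8.** For $1/n\le\delta\le1$ there are even laws $\nu^0_{n,\delta}$ and $\nu^1_{n,\delta}$ on $\{-1,1\}^n$ with the following properties. The mixture $(1-\delta)\nu^0_{n,\delta}+\delta\nu^1_{n,\delta}$ is 3-wise independent, and every path in the support of $\nu^1_{n,\delta}$ satisfies
$$M_n\ge\sqrt{n/\delta}\,\Big(\frac1{2\pi}\ln(n\delta)-C\Big).$$

*Proof.* Put $s=\sqrt{n/\delta}$ and $q=\sqrt{n\delta}$, so that $sq=n$ and $1\le q\le s$. If $q<16$, uniform laws work for a suitable $C$. Otherwise let
$$L=\lceil5s\rceil+2\le8s,\qquad m=\lfloor n/L\rfloor .$$
Then $m\ge2$ and $q/16\le m\le q/5$.

Take $W$ from Lemma 6 and an independent Bernoulli($\delta$) variable $\xi$. Put
$$V=\xi\sqrt{(L-1)/\delta}\;W .$$
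We have $\mathbb EVV^T=(L-1)I$ and $|V_j|\le5\sqrt{Lm/\delta}\le5s\le L-2$. Apply Lemma 7 and append $n-mL$ independent signs. Let $\nu^0_{n,\delta}$ and $\nu^1_{n,\delta}$ be the laws produced when $\xi=0$ and $\xi=1$.

Since $n\ge(L-1)m\ge n-L-m\ge n(1-9/q)$, we have
$$s(1-9/q)\le\sqrt{(L-1)m/\delta}\le s .$$
Thus, whenever $\xi=1$,
$$M_n\ge s\Big(1-\frac9q\Big)\frac{\ln m}\pi-Cs-4m\ge s\Big(\frac{\ln q}\pi-C'\Big).\qquad∎$$

This proves the lower bound in Theorem 1(c). The case $\delta=1$ is Theorem 1(a), so Theorem 1 is proved.

## 4. One infinite walk: proof of Theorem 3

**Upper bound.** Fix $\rho>1$ and put $n_j=\lfloor\rho^j\rfloor$. For $j\ge1$ let
$$x_j=\phi(\rho^j)^{-2}\max_{n_{j-1}\le t\le n_j}S_t^2 .$$
Apply Theorem 1(b) to the steps in $(n_{j-1},n_j]$, and use $\|S_{n_{j-1}}\|_2\le\sqrt{n_j}$. This gives $\limsup_j\mathbb Ex_j\le1-1/\rho$.

Let $Y=\liminf M_n/\phi(n)$. Fix an outcome with $Y>0$ and a number $0<b<Y^2$. For every large $j$ we have $M_{n_j}^2\ge b\,\phi(\rho^j)^2$. Hence some $i\le j$ satisfies $x_i\ge b\rho^{j-i}$.

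For a given $i$, no $j\ge i$ satisfies this inequality if $x_i<b$. Otherwise the number of such $j$ is at most
$$\frac{\ln(\rho x_i/b)}{\ln\rho}\le\frac{\rho x_i}{eb\ln\rho},$$
because $\ln y\le y/e$. Count the indices $j\le N$, let $N\to\infty$, and then let $b\uparrow Y^2$. We get
$$Y^2\le\frac\rho{e\ln\rho}\,\liminf_{N\to\infty}\frac1N\sum_{i\le N}x_i .$$
By Fatou's lemma, $\mathbb EY^2\le(\rho-1)/(e\ln\rho)$. Letting $\rho\downarrow1$ gives $\mathbb EY^2\le1/e$.

**Construction.** Now put
$$s_j=j^{2/3},\qquad n_j=\lfloor e^{s_j}\rfloor,\qquad \delta_j=s_j-s_{j-1},\qquad \ell_j=n_j-n_{j-1}.$$
Then $\delta_j\sim\frac23j^{-1/3}$ and $\ell_j\sim\delta_jn_j$. In particular, $1/\ell_j\le\delta_j\le1$ for all $j$ beyond some $j_0$.

Let $\Theta$ be uniform on $[0,1)$. Let $\xi_j$ indicate that $(s_{j-1},s_j]$ meets $\Theta+\mathbb Z$, so $\mathbb P(\xi_j=1)=\delta_j$. Given $\Theta$, draw the blocks of steps $(n_{j-1},n_j]$, for $j>j_0$, independently with laws $\nu^{\xi_j}_{\ell_j,\delta_j}$. Use independent signs for the first $n_{j_0}$ steps.

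Given $\Theta$, the blocks are independent and even. So odd products, and pair products from different blocks, have mean zero. Pair products within a block have mean zero by Proposition 8. The sequence is therefore 3-wise independent.

We have $\sqrt{\ell_j/\delta_j}\sim\sqrt{n_j}$ and $\ln(\ell_j\delta_j)\sim\ln n_j$. Hence, whenever $\xi_j=1$,
$$M_{n_j}\ge(1-o(1))\phi(n_j)-|S_{n_{j-1}}| .$$
The last term is $o(\phi(n_j))$ almost surely, because
$$\sum_j\mathbb ES_{n_{j-1}}^2/\phi(n_j)^2\le C\sum_jj^{-4/3}<\infty .$$

Given a large $n$, choose $i$ with $n_i\le n<n_{i+1}$. The interval $(s_i-1,s_i]$ meets $\Theta+\mathbb Z$. So some $j\le i$ has $\xi_j=1$ and $s_j>s_i-1$. For this $j$ we have $(1-o(1))n/e\le n_j\le n$, and thus
$$M_n\ge M_{n_j}\ge(e^{-1/2}-o(1))\phi(n).$$
So $Y\ge e^{-1/2}$ almost surely. Since $\mathbb EY^2\le1/e$, equality holds almost surely. ∎

## 5. The AMS sketch: proof of Theorem 4

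The moments of degree at most 7 of a rotation-invariant random matrix are determined by the moments of degree at most 3 of its Gram matrix. We use this to place the vector of Lemma 6 inside a Gram matrix. First we show that it is enough to match Gaussian moments.

### 5.1 From Gaussian moments to signs

**Lemma 9.** Let $G\in\mathbb R^d$ have finite moments of all orders, agreeing with those of a standard Gaussian vector up to total degree $r$. Let $L_1,\dots,L_d$ be integers depending on $n$ and tending to infinity. Then there are $r$-wise independent signs, arranged in blocks of these sizes, whose block sums $Y_i$ satisfy $(Y_i/\sqrt{L_i})_{i\le d}\to G$ in law.

*Proof.* Let $\beta_n$ be the law of the normalized block sums of fully independent signs. It is supported on the grid $\mathcal G_n=\prod_iL_i^{-1/2}\Lambda_{L_i}$.

Suppose a law $\nu_n$ on $\mathcal G_n$ has the same moments as $\beta_n$ up to degree $r$. Draw the block sums according to $\nu_n$, and fill the blocks independently and uniformly as in Lemma 7.

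Within a block of length $L$, the conditional mean of a product of $s$ distinct signs is the $s$th elementary symmetric polynomial of the block divided by $\binom Ls$. By Newton's identities and $X_a^2=1$, this is a polynomial of degree at most $s$ in the block sum. So every product of at most $r$ signs has the same mean as in the independent case. It therefore suffices to find such laws $\nu_n$ converging to the law of $G$.

Let $\kappa$ be the $d$-fold product of the $(r+1)$-point Gauss–Hermite quadrature rule. It is a probability measure with Gaussian moments up to degree $r$. Its support is a product set $T^d$ with $|T|=r+1$.

Fix $0<\eta<1$ and put $\mu=(1-\eta)\,\mathrm{Law}(G)+\eta\kappa$. Let $\mu_n$ and $T_n$ be the images of $\mu$ and $T^d$ under coordinatewise rounding to the nearest point of $\mathcal G_n$. By dominated convergence, $\mu_n\to\mu$ weakly and in all moments. The moments of $\beta_n$ converge to the Gaussian ones. So the moments of $\beta_n-\mu_n$ up to degree $r$ tend to zero.

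Define a signed measure $e_n$ on $T_n$ by the following equations, indexed by $\alpha\in\{0,\dots,r\}^d$:
$$\int x^\alpha\,de_n=\begin{cases}\int x^\alpha\,d(\beta_n-\mu_n)&\text{if }\sum_i\alpha_i\le r,\\ 0&\text{otherwise.}\end{cases}$$
The coefficient matrix is a tensor product of Vandermonde matrices and converges to an invertible matrix. Hence $e_n$ exists for large $n$ and tends to zero. Its total mass is zero, by the equation for $\alpha=0$.

Every point of $T_n$ has $\mu_n$-mass at least $\eta\min_{x\in T^d}\kappa(\{x\})>0$. So for large $n$, the measure $\nu_n=\mu_n+e_n$ is a probability measure with the required moments, and $\nu_n\to\mu$. Let $\eta$ tend to zero sufficiently slowly. ∎

### 5.2 Proof of Theorem 4(a)

**Step 1: a random symmetric matrix.** Let $\mathcal S$ be the space of real symmetric $m\times m$ matrices, with inner product $\langle P,Q\rangle=\operatorname{tr}PQ$ and norm $|\cdot|$. Define
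$$a_j=\Big(\sqrt{j/m}-\sqrt{(j-1)/m}\Big)^{1/2},\qquad x_j=(a_1,\dots,a_j,0,\dots,0)^T,\qquad P_j=x_jx_j^T,$$
and put $P_0=0$. Then $\langle P_i,P_j\rangle=\min(i,j)/m$. So the matrices $F_j=\sqrt m\,(P_j-P_{j-1})$ are orthonormal. Let $\mathcal F$ be their span.

We construct an even random element $Z^*$ of $\mathcal S$, with identity covariance, such that, always,
$$\|Z^*\|_{\rm op}\le C_1\sqrt m,\qquad \max_j|\langle Z^*,P_j\rangle|\ge\tfrac1\pi\ln m-C. \tag{4}$$
Here $C_1\ge1$ is an absolute constant.

A standard Gaussian element of $\mathcal S$ is a GOE matrix and has expected operator norm $O(\sqrt m)$. Let $N$ be its projection onto $\mathcal F^\perp$. The remaining component is centered and independent of $N$, so Jensen's inequality gives $\mathbb E\|N\|_{\rm op}\le C\sqrt m$.

The operator norm is 1-Lipschitz on $\mathcal S$. By Gaussian concentration, the event $\mathcal B=\{\|N\|_{\rm op}>(C+u)\sqrt m\}$ has probability at most $e^{-u^2m/2}$. Also $\mathbb E|N|^4\le3m^4$. By Cauchy–Schwarz, a large absolute constant $u$ ensures $\mathbb E[|N|^2\mathbf 1_{\mathcal B}]\le1$.

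Diagonalize $\mathbb E[N\otimes N\,\mathbf 1_{\mathcal B}]=\sum_i\lambda_i\,E_i\otimes E_i$, with $E_i$ orthonormal in $\mathcal F^\perp$. Then $\lambda_i\ge0$ and $\sum\lambda_i\le1$. With new independent signs $\epsilon_i$, put
$$N'=N\mathbf 1_{\mathcal B^c}+\sum_i\epsilon_i\sqrt{\lambda_i}\,E_i .$$
This matrix is even, has identity covariance on $\mathcal F^\perp$, and satisfies $\|N'\|_{\rm op}\le(C+u)\sqrt m+1$.

Take an independent $W$ from Lemma 6 and set $Z^*=\sum_jW_jF_j+N'$. We have
$$\Big\|\sum_jW_jF_j\Big\|_{\rm op}\le|W|\le5\sqrt m,\qquad \langle Z^*,P_j\rangle=\frac{W_1+\dots+W_j}{\sqrt m}.$$
This proves (4).

**Step 2: matching three Wishart moments.** Take $m=\lfloor k/(2C_1^2)\rfloor$. Let $g$ be standard Gaussian in $\mathbb R^m$ and put $K=gg^T-I$. Then $K$ is centered, and its covariance on $\mathcal S$ is twice the identity. Define the mixture
$$Z=\begin{cases}K&\text{with probability }k^{-1/2},\\ \sqrt2\,Z^*&\text{otherwise,}\end{cases}\qquad\qquad \Gamma=kI+\sqrt k\,Z .$$
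The matrix $\Gamma$ is positive semidefinite. In the first case it equals $(k-\sqrt k)I+\sqrt k\,gg^T$. In the second case, use (4) and the choice of $m$.

Let $G_0$ be a $k\times m$ matrix of independent standard Gaussians. Then $G_0^TG_0=kI+\sqrt k\,Z_0$, where $Z_0$ is $k^{-1/2}$ times a sum of $k$ independent copies of $K$. Since $Z^*$ is even, the first three moment tensors of both $Z$ and $Z_0$ are
$$0,\qquad \mathbb EK^{\otimes2},\qquad k^{-1/2}\,\mathbb EK^{\otimes3}.$$
So $\Gamma$ and $G_0^TG_0$ have the same moments up to degree 3.

**Step 3: matching seven Gaussian moments.** Let $O$ be an independent Haar-distributed orthogonal $k\times k$ matrix. Define the $k\times m$ matrix
$$G=O\begin{pmatrix}\Gamma^{1/2}\\0\end{pmatrix}.$$
Then $G^TG=\Gamma$, and $G$ has finite moments of all orders.

Let $p$ be a polynomial of degree at most 7 on $k\times m$ matrices. The polynomial $\bar p(Y)=\mathbb E_O\,p(OY)$ is invariant under left multiplication by orthogonal matrices. By the first fundamental theorem for the orthogonal group [W], every such polynomial is a polynomial in the entries of $Y^TY$. Comparing homogeneous components, its degree in these entries may be taken to be at most 3.

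The laws of $G$ and $G_0$ are both invariant under left multiplication by orthogonal matrices. Step 2 therefore gives
$$\mathbb Ep(G)=\mathbb E\bar p(G)=\mathbb E\bar p(G_0)=\mathbb Ep(G_0).$$

On the other hand, $k^{-1}|Gx_j|^2-|x_j|^2=k^{-1/2}\langle Z,P_j\rangle$. By (4), after increasing $C$, with probability at least $1-k^{-1/2}$ we have
$$\max_j\big|k^{-1}|Gx_j|^2-|x_j|^2\big|>\sqrt{2/k}\,\big(\tfrac1\pi\ln k-C\big). \tag{5}$$

**Step 4: passing to signs.** Keep $k$ fixed and let $n\to\infty$. Since $\sum a_j^2=1$, we can split $\{1,\dots,n\}$ into $m$ consecutive intervals with lengths $L_j$ satisfying $L_j/n\to a_j^2$. Let $t_j$ be the right endpoint of the $j$th interval.

Apply Lemma 9 to $G$, with $r=7$ and one block for each pair consisting of a row and an interval. This gives matrices $\Sigma$ with 7-wise independent entries. On the stream $1,\dots,n$ we have $|z|^2=n$, and
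$$n^{-1/2}\Sigma z(t_j)\to Gx_j\ \text{ jointly in law},\qquad |z(t_j)|^2/n\to|x_j|^2 .$$
Condition (5) is open. The portmanteau theorem therefore gives part (a) for all large $n$. ∎

### 5.3 Proof of Theorem 4(b)

Fix the law of $\Sigma$. Let $x$ be the supremum of $\sqrt k\,\|\Delta\|_2$ over all monotone paths. It is finite because $\Delta\le n$. Write
$$Q(y)=\frac1k|\Sigma y|^2-|y|^2=\sum_{a<b}y_ay_bX_{ab},\qquad X_{ab}=\frac2k\sum_{i=1}^k\Sigma_{ia}\Sigma_{ib}.$$
By 4-wise independence, the $X_{ab}$ are orthogonal and $\mathbb EX_{ab}^2=4/k$.

Take a path with $|z|=1$ and cut it at times $t_j$ with $|z(t_j)|^2=j/k$. The products $z_a(t)z_b(t)$ are nondecreasing, and $\sum_{a<b}z_a^2z_b^2\le\frac12$. By Lemma 5, $H=\max_j|Q(z(t_j))|$ satisfies
$$\|H\|_2\le\gamma_k\sqrt{2/k}.$$

On $[t_{j-1},t_j]$ put $w_j(t)=z(t)-z(t_{j-1})$. This is a monotone path, and $|w_j(t)|^2\le1/k$ because all coordinates are nonnegative. Hence $\|\sup_t|Q(w_j(t))|\|_2\le xk^{-3/2}$.

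Let $R=\max_j\sup_tk^{-1/2}|\Sigma w_j(t)|$. Then
$$R^2\le\frac1k+\Big(\sum_{j=1}^k\sup_tQ(w_j(t))^2\Big)^{1/2},\qquad\text{so}\qquad \|R^2\|_2\le\frac{1+x}k .$$
Expanding the square on each piece gives
$$\Delta\le H+\frac1k+2R\sqrt{1+H}+R^2 .$$
By Cauchy–Schwarz, $\|R\sqrt{1+H}\|_2^2\le\|R^2\|_2\,\|1+H\|_2\le C(1+x)/k$. Taking the supremum over paths,
$$x\le\sqrt2\,\gamma_k+C\sqrt{1+x}+\frac{2+x}{\sqrt k}.$$
For $k\ge4$ this first gives $x=O(\ln k)$. Substituting back gives $x\le\sqrt2\,\gamma_k+O(\sqrt{\ln k})$. ∎

### 5.4 Proof of Theorem 4(c)

We use two published results.

1. For a vector $X$ of 4-wise independent signs, $\|\sup_t|\langle X,z(t)\rangle|\|_4\le C|z|$ [N, Theorem 5]. This is stated for streams and extends to monotone paths by scaling and approximation.

2. Let a class of functions have envelope $F$, and suppose it can be covered by $N(\epsilon)$ brackets $[l,u]$ with $\|u-l\|_2\le\epsilon$. Then i.i.d. samples $X^{(i)}$ satisfy [VW, Theorem 2.14.2]
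$$\mathbb E\sup_f\Big|k^{-1/2}\sum_{i\le k}\big(f(X^{(i)})-\mathbb Ef\big)\Big|\le C\int_0^{\|F\|_2}\sqrt{1+\ln N(\epsilon)}\,d\epsilon .$$

Normalize $|z|=1$ and let $f_t(X)=\langle X,z(t)\rangle^2$, where $X$ is a row of $\Sigma$. Then $\mathbb Ef_t=|z(t)|^2$. With $M=\sup_t|\langle X,z(t)\rangle|$, the envelope $M^2$ has $L^2$ norm at most $C$.

For any $m\ge1$, cut the path at times $t_j$ with $|z(t_j)|^2=j/m$. Let $R_j$ be the supremum of $|\langle X,z(t)-z(t_{j-1})\rangle|$ on the $j$th piece. The first result gives $\|R_j\|_4\le Cm^{-1/2}$.

The infimum and supremum of $f_t$ over this piece form a bracket of width at most $4MR_j$. By Hölder's inequality, this width has $L^2$ norm at most $Cm^{-1/2}$. Thus $N(\epsilon)\le1+C\epsilon^{-2}$, and the second result gives $\sqrt k\,\mathbb E\Delta\le C$. ∎
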